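# A short proof that empty real Enriques surfaces form one deformation family

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A compact oriented Einstein 4-manifold satisfies $|\sigma|\le\frac23\chi$, and N. Hitchin [Hi] described those for which equality holds. Besides flat manifolds, $K3$-surfaces and Enriques surfaces, his list contains the quotients of Enriques surfaces by fixed point free anti-holomorphic involutions. An Enriques surface with such an involution is called an *empty real Enriques surface*. The subject of this note is the following result of A. Degtyarev and V. Kharlamov [DK1].

**1.1. Main Theorem.** *Any two empty real Enriques surfaces are deformation equivalent. The same holds for any two compact oriented Einstein 4-manifolds with $|\sigma|=\frac23\chi$ and $\pi_1=\mathbb Z/2\times\mathbb Z/2$, considered up to orientation.*

The theorem is part of the deformation classification of all real Enriques surfaces [DK2], [DIK]. That classification uses Donaldson's trick and real rational surfaces, as well as the global Torelli theorem and the arithmetic of group actions on the $K3$-lattice. (For a study of the Einstein metrics by periods, see also [Te].) The direct proof in [DK1] computes the eigenlattices of the real structure and finds a suitable hyperbolic plane by a case analysis. It then realizes this plane by real elliptic pencils and compares the result with a classification of special and nonspecial real Horikawa models.

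Here all these steps are replaced by two observations.

1. Poincaré duality with twisted coefficients on the quotient manifold gives a unimodular lattice of signature $(1,5)$. Such a lattice has a vector of square 1, and this vector is the class of a real line bundle of degree 2.
2. For a generic surface, the bundle maps the covering $K3$-surface two-to-one onto a quadric. A group of order four cannot act freely on two points, and this alone determines the quadric and the action on it.

Thus the proof needs no elliptic pencils, discriminant forms, lists of actions, or global Torelli theorem. Only one model appears, and its branch curve is nonsingular. Unlike [DK1], we construct models only for generic surfaces, which suffices for the theorem.

The double quadric is due to Horikawa [Ho], and its relation to polarizations of degree 2 is classical, see [CD]. The ideas of first deforming away the rational curves, and of using the convexity of the set of positive equations, come from [DK1]. Both steps are proved in full below. The description of real line bundles by twisted cohomology is due to Krasnov [Kr]. Equivariant cohomology and duality were applied to cycles on real Enriques surfaces by Mangolte and van Hamel [MH] and by Benoist and Wittenberg [BW]. In particular, the oddness of our lattice also follows from the existence of real curves of even genus, proved in [BW].

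## 2. Preliminaries

### 2.1. Real Enriques surfaces

Let $E$ be an Enriques surface, $\pi\colon X\to E$ its covering by a $K3$-surface, and $\tau$ the deck translation. We use the following standard facts, see [BPV]. The surface $E$ is projective, $\chi(E)=12$, $H^2(E;\mathcal O_E)=0$, and the intersection form has signature $(1,9)$. One has $2K_E=0$, and $\pi_*\mathcal O_X=\mathcal O_E\oplus K_E$ is the decomposition into the $(\pm1)$-eigensheaves of $\tau$. For an ample bundle $D$, the Riemann–Roch and Kodaira vanishing theorems give
$$h^0(E;D)=\tfrac12D^2+1.\tag{1}$$

Let $\operatorname{conj}$ be a real structure on $E$, that is, an anti-holomorphic involution, and let $c$ be either of its lifts to $X$. Then $c^2\in\{1,\tau\}$. A nonzero holomorphic 2-form $\omega$ on $X$ satisfies $\tau^*\omega=-\omega$ and $c^*\omega=\lambda\bar\omega$ for some $\lambda\in\mathbb C$. Hence $(c^2)^*\omega=|\lambda|^2\omega$, so that $c^2=1$. We rescale $\omega$ to have $c^*\omega=\bar\omega$. Thus
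$$G=\{1,\tau,c,\tau c\}\cong\mathbb Z/2\times\mathbb Z/2$$
acts on $X$, and $E$ is empty if and only if this action is free.

A *real family* is a proper holomorphic submersion of complex manifolds with compatible real structures on the total space and the base. Deformation equivalence is generated by isomorphisms and by moving along paths in the real part of the base of such a family.

### 2.2. Four classical theorems

**2.2.1. Unimodular lattices** ([Se], Chapter V). *For an even unimodular lattice of signature $(p,q)$ one has $p\equiv q \bmod 8$. An odd indefinite unimodular lattice is isomorphic to $p\langle1\rangle\oplus q\langle-1\rangle$.*

**2.2.2. Base points** ([SD]; see also [Hu], Chapter 2). *On a $K3$-surface without smooth rational curves, every ample line bundle is base point free.*

**2.2.3. Local Torelli theorem** ([Hu], Chapter 6). *A $K3$-surface $X$ has a universal local deformation. The period map identifies its base with a neighborhood of $[\omega]$ in the quadric $\{\eta^2=0\}\subset\mathbb P(H^2(X;\mathbb C))$.*

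**2.2.4. Biduality** ([GKZ], Chapter 1, Theorem 1.1). *Let $\Sigma$ be an irreducible complex projective variety, $z$ a smooth point of $\Sigma$, and $h$ a smooth point of the dual variety $\Sigma^\vee$. Then the hyperplane $h$ is tangent to $\Sigma$ at $z$ if and only if the hyperplane $z$ is tangent to $\Sigma^\vee$ at $h$.*

Consequently, the hyperplanes tangent to $\Sigma$ at two distinct smooth points lie in an algebraic set of codimension at least 2. This set is $\operatorname{Sing}\Sigma^\vee$ if $\Sigma^\vee$ is a hypersurface, and $\Sigma^\vee$ otherwise.

## 3. Models

### 3.1. The double quadric

Write $x=(x_0,x_1)$ and $y=(y_0,y_1)$, and let $Q\subset\mathbb P^3$ be the quadric
$$x_0^2+x_1^2=y_0^2+y_1^2.$$
Denote by $T$ its set of real points. Denote by $\Phi$ the set of the four points $(1:\pm i:0:0)$ and $(0:0:1:\pm i)$.

Let $W$ be the space of real quartic forms $F$ with $F(x,-y)=F(x,y)$, taken modulo the equation of $Q$. If $F\in W$ cuts out a nonsingular curve $C_F\subset Q$, then the double covering
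$$X_F=\{\,(x:y)\in Q,\ \ w^2+F(x,y)=0\,\},\qquad (x,y,w)\sim(tx,ty,t^2w),$$
is a $K3$-surface. The group $G$ acts on $X_F$ and on $Q$ by
$$\tau(x,y,w)=(x,-y,-w),\qquad c(x,y,w)=(\bar x,\bar y,\bar w).\tag{2}$$

**3.1.1. Proposition.** *The action (2) on $X_F$ is free if and only if $C_F\cap\Phi=\varnothing$ and $F>0$ on $T$. The involution $\tau c$ has no fixed points on $Q$.*

*Proof.* A point of $\mathbb P^3$ fixed by $\tau c$ has a representative with $x$ real and $y$ purely imaginary, so it is not on $Q$.

The fixed point set of $\tau$ on $Q$ is $\Phi$, and in the fibers over $\Phi$ it acts by $w\mapsto-w$. Hence $\tau$ is free on $X_F$ if and only if $F$ has no zeros in $\Phi$.

The fixed point set of $c$ on $Q$ is $T$. Over a real pair $(x,y)$ it acts on the roots of $w^2=-F(x,y)$ by conjugation. Hence $c$ is free if and only if $F>0$ on $T$. ∎

### 3.2. Connectedness

Put
$$\mathcal P=\{F\in W\mid F>0\text{ on }T\},\qquad
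\mathcal P_0=\{F\in\mathcal P\mid C_F\text{ is nonsingular and }C_F\cap\Phi=\varnothing\}.$$
Each $F\in\mathcal P_0$ defines an empty real Enriques surface $E_F=X_F/\tau$.

**3.2.1. Theorem.** *The set $\mathcal P_0$ is nonempty and connected, and the surfaces $E_F$, $F\in\mathcal P_0$, are all deformation equivalent.*

*Proof.* The set $\mathcal P$ is open and convex, and it contains $(x_0^2+x_1^2)^2$. We show that $\mathcal P\smallsetminus\mathcal P_0$ lies in a complex algebraic set $\Delta\subset W\otimes\mathbb C$ of codimension at least 2.

A real form vanishing at a point of $\Phi$ also vanishes at the conjugate point. These are two independent linear conditions, as the forms $x_0^4$, $x_0^3x_1$, $y_0^4$, $y_0^3y_1$ show.

To treat singular points outside $\Phi$, note that $W\otimes\mathbb C$ embeds $\Sigma=Q/\tau$ in a projective space. Indeed, in the chart $x_0\ne0$ the ratios $F/x_0^4$ include $x_1/x_0$ and all $y_jy_k/x_0^2$, and these generate the ring of $\tau$-invariant functions. The other three charts are similar. Outside $\Phi$ the projection $Q\to\Sigma$ is a local isomorphism.

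Now let $F\in\mathcal P$, and let $p\notin\Phi$ be a singular point of $C_F$. Then $c(p)\notin\Phi$ is a singular point too. We have $c(p)\ne p$ because $F>0$ on $T$, and $c(p)\ne\tau(p)$ by 3.1.1. So the hyperplane $F=0$ is tangent to $\Sigma$ at two distinct smooth points. By 2.2.4, such $F$ lie in an algebraic set of codimension at least 2. This gives the required set $\Delta$.

The real algebraic set $\Delta\cap W$ has codimension at least 2 in $W$. Therefore $\mathcal P\smallsetminus\Delta$ is connected and dense in $\mathcal P$. Since $\mathcal P\smallsetminus\Delta\subset\mathcal P_0\subset\mathcal P$, the open set $\mathcal P_0$ is nonempty and connected.

Finally, the surfaces $X_F/\tau$ form a real family over the open set of all $F\in W\otimes\mathbb C$ with $C_F$ nonsingular and disjoint from $\Phi$. The set $\mathcal P_0$ lies in the real part of this base. ∎

## 4. Existence of polarizations and models

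In this section $E$ is an empty real Enriques surface.

### 4.1. A real line bundle of degree two

A *real line bundle* on $E$ is a holomorphic line bundle together with a fiberwise antilinear anti-holomorphic involution covering $\operatorname{conj}$.

**4.1.1. Lemma.** *There is a real line bundle $L$ on $E$ with $L^2=2$.*

*Proof.* The involution $\operatorname{conj}$ is free and preserves the orientation. So $M=E/\operatorname{conj}$ is a closed oriented 4-manifold. Let $\rho\colon E\to M$ be the projection, and let $\mathbb Z^-$ be the local system on $M$ with fiber $\mathbb Z$ on which $\operatorname{conj}$ acts by $-1$. Since $\mathbb Z^-\otimes\mathbb Z^-=\mathbb Z$, Poincaré duality makes
$$\Lambda=H^2(M;\mathbb Z^-)/\operatorname{Tors}$$
a unimodular lattice. The map $\rho^*$ doubles its form and identifies $\Lambda\otimes\mathbb R$ with the $(-1)$-eigenspace of $\operatorname{conj}^*$ in $H^2(E;\mathbb R)$.

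The $(+1)$-eigenspace is $H^2(M;\mathbb R)$. As $\chi(M)=6$ and $\pi_1(M)$ is finite, it has dimension 4. Hence $\Lambda$ has rank 6. If $\kappa$ is a Kähler class on $E$, then $\kappa-\operatorname{conj}^*\kappa$ is an anti-invariant Kähler class, and its square is positive. So $\Lambda$ has signature $(1,5)$. By 2.2.1 it is odd and contains a vector of square 1. Lift this vector to a class $h\in H^2(M;\mathbb Z^-)$.

Let $\mathcal O_M\subset\rho_*\mathcal O_E$ be the sheaf of functions $f$ with $f\circ\operatorname{conj}=\bar f$. The exponential sequence of $E$ descends to an exact sequence
$$0\to\mathbb Z^-\xrightarrow{\,2\pi i\,}\mathcal O_M\xrightarrow{\,\exp\,}\mathcal O_M^*\to1.$$
Since $\rho_*\mathcal O_E=\mathcal O_M\oplus i\mathcal O_M$ and $H^2(E;\mathcal O_E)=0$, we have $H^2(M;\mathcal O_M)=0$. Thus $h$ comes from $H^1(M;\mathcal O_M^*)$, that is, from an invertible $\mathcal O_M$-module. Its pull-back to $E$ is a real line bundle $L$ with $c_1(L)=\rho^*h$, and $L^2=2h^2=2$. ∎

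### 4.2. Existence of the model

**4.2.1. Theorem.** *If $X$ contains no smooth rational curves, then $E$ is isomorphic, as a real surface, to $E_F$ for some $F\in\mathcal P_0$.*

*Proof.* Take $L$ as in 4.1.1. Replacing it by its dual if necessary, assume that it has positive product with a Kähler class. By the adjunction formula every curve on $X$, and hence on $E$, has nonnegative square. By the Hodge index theorem $L$ is then positive on all curves, so it is ample by Nakai's criterion. The bundle $\tilde L=\pi^*L$ is ample, has square 4, and carries an action of $G$. It is base point free by 2.2.2.

*The quadric.* The eigenspaces of $\tau$ in $H^0(X;\tilde L)$ are $H^0(E;L)$ and $H^0(E;L+K_E)$. Both have dimension 2 by (1), and $c$ acts on each as an antilinear involution. Choose $c$-invariant bases $x_0,x_1$ and $y_0,y_1$, respectively. They define a finite morphism
$$\varphi=(x:y)\colon X\to\mathbb P^3,$$
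which is equivariant for the action (2) on $(x:y)$.

The six products $x_jx_k$, $y_jy_k$ are real sections of $2L$. By (1), the real sections of $2L$ form a real vector space of dimension 5. So there is a nontrivial relation
$$q(x)=q'(y)$$
with real binary quadratic forms $q$ and $q'$. The irreducible surface $\varphi(X)$ is not contained in a plane, so it coincides with the quadric $q=q'$. As $\tilde L^2=4$, the degree of $\varphi$ is 2. An irreducible quadric is normal, so every fiber of $X\to\varphi(X)$ has one or two points.

Since $G$ has order 4 and acts freely on $X$, it follows that *no point of the quadric is fixed by the whole group $G$*. But a nontrivial real zero $a$ of $q$ would give such a point, namely $(a:0)$. Likewise, a nontrivial real zero $b$ of $q'$ would give $(0:b)$. Hence both forms are definite, and in suitable real bases the relation reads
$$x_0^2+x_1^2=\pm(y_0^2+y_1^2).$$
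If the sign is minus, replace $c$ by the other lift $\tau c$, and replace $y$ by the $\tau c$-invariant basis $iy$. Thus we may assume that $\varphi(X)=Q$.

*The branch curve.* Now $\varphi\colon X\to Q$ is a finite double covering of smooth surfaces. Such a covering is obtained by extracting the square root of a section, with nonsingular zero curve, of the square of a line bundle $N$ on $Q$. Moreover $K_X=\varphi^*(K_Q+N)$, see [BPV]. Since $K_X=0$, we get $N=\mathcal O_Q(2)$. So $X$ is given by $w^2+F(x,y)=0$, where $F$ is a quartic form and $w$ is a section of $2\tilde L$.

The divisor of $w$ is the ramification curve, which is $G$-invariant. Hence $G$ preserves the line $\mathbb Cw$. We can therefore choose $w$ to be $c$-invariant, and then $\tau^*w=\pm w$. With the plus sign, $\tau$ would fix the points over $(1:i:0:0)$. So the sign is minus, and $G$ acts by (2). The section $F=-w^2$ is $G$-invariant, that is, $F\in W$. Since the action is free, $F\in\mathcal P_0$ by 3.1.1. ∎

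## 5. Proof of the Main Theorem

### 5.1. Removing rational curves

**5.1.1. Lemma.** *Every empty real Enriques surface is deformation equivalent to one whose covering $K3$-surface contains no smooth rational curves.*

*Proof.* Let $S$ be the base of the universal deformation of $X$, see 2.2.3. By universality, after shrinking $S$, the action of $G$ extends to the total space, and it remains free. On $S$ the involutions $\tau$ and $c$ act by $[\eta]\mapsto[\tau^*\eta]$ and $[\eta]\mapsto[\overline{c^*\eta}]$. Over the submanifold $S^\tau$ of points fixed by $\tau$, the quotient by $\tau$ is a real family of Enriques surfaces. So it suffices to find $G$-fixed points arbitrarily close to $[\omega]$ whose fibers contain no smooth rational curves.

Split the $(-1)$-eigenspace of $\tau^*$ in $H^2(X;\mathbb R)$ into the orthogonal sum $A\oplus B$ of the $(+1)$- and $(-1)$-eigenspaces of $c^*$. The class of $\omega$ is $\alpha+i\beta$ with $\alpha\in A$, $\beta\in B$ and $\alpha^2=\beta^2>0$. Avoiding countably many hyperplanes, choose $\alpha'\in A$ close to $\alpha$ so that every integral class orthogonal to $\alpha'$ is orthogonal to all of $A$. Choose $\beta'\in B$ close to $\beta$ in the same way, and rescale it so that $\beta'^2=\alpha'^2$. Then $[\alpha'+i\beta']$ is a $G$-fixed point of $S$.

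The class of any curve in the fiber over this point is orthogonal to $\alpha'$ and $\beta'$. It is therefore orthogonal to $A\oplus B$, and so is $\tau$-invariant. For a smooth rational curve $R$ this would give $R\cdot\tau R=R^2=-2$, whence $\tau R=R$. Then $\tau$ would have a fixed point on $R\cong\mathbb P^1$, a contradiction. ∎

### 5.2. Proof of the theorem

By 5.1.1 and 4.2.1, every empty real Enriques surface is deformation equivalent to some $E_F$ with $F\in\mathcal P_0$. By 3.2.1, all these surfaces are deformation equivalent. This proves the first statement.

The second statement follows in the standard way. By Hitchin's theorem [Hi], an Einstein manifold as in 1.1 is, up to orientation, a quotient $E/\operatorname{conj}$ of an empty real Enriques surface. Its metric lifts to a Ricci-flat Kähler metric on $E$ with anti-invariant Kähler class.

Given two such manifolds, join the corresponding real surfaces by a path $(E_t,\operatorname{conj}_t)$ of real deformations. By Ehresmann's theorem the quotients are identified with one smooth manifold. For each $t$ the anti-invariant Kähler classes form a nonempty convex set. Since $h^{2,0}=0$, being a Kähler class is an open condition on the pair formed by $t$ and a real cohomology class. A partition of unity therefore gives a path $\kappa_t$ of anti-invariant Kähler classes with the prescribed ends.

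By the Calabi–Yau theorem [Y], each $\kappa_t$ contains a unique Ricci-flat Kähler metric. This metric depends continuously on $t$ by the implicit function theorem, and it is $\operatorname{conj}_t$-invariant by uniqueness. These metrics descend to a path of Einstein metrics joining the two given ones. ∎
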